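\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\aalpha}{\mathfrak{a}}
\newcommand{\weak}{\stackrel{w}{\longrightarrow}}
\newcommand{\pn}{\stackrel{\P}{\longrightarrow}}
\newcommand{\Pb}{\bar\Phi}

\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}[prop]{Assumption}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Change-point analysis of volatility:\\
an elementary proof of the extreme value limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The test of Bibinger, Jirak and Vetter for jumps in the volatility of an
It\^o semi-martingale rests on a Gumbel limit theorem for maximal ratios of
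local realized volatilities. We give a short proof of this theorem under the
original assumptions, treating overlapping and non-overlapping blocks together.
The proof needs neither the Koml\'os--Major--Tusn\'ady approximation nor any
limit theorem for Gaussian extremes. Drift and volatility are removed by the
triangle inequality, a time change is applied to five blocks only, and the tail
of the resulting Gaussian maximum is computed from the reflection principle.
\end{abstract}

\section{Introduction}\label{sec:1}

A common way to find a structural break is to compare estimates from two
adjacent windows and to maximize the discrepancy over all positions. When the
windows are short relative to the sample, critical values come from extreme
value theory. The limit law is usually derived in two stages. A strong
invariance principle replaces the whole sample by a Brownian motion, and a
theorem on Gaussian extremes in the tradition of \citet{pickands} is then
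applied; see \citet{wuzhao} and \citet{kirch}.

In high-frequency statistics one observes, on a fine grid in $[0,1]$, a process
\begin{equation}\label{sm}
X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s\,.
\end{equation}
Here $W$ is a Brownian motion on a filtered space $(\Omega,\F,(\F_t),\P)$, and
the drift $a$ and the volatility $\sigma$ are progressively measurable, locally
bounded and may depend on $W$. \citet{bjv} test for jumps of $\sigma$ by
comparing realized volatilities on adjacent blocks. Their central result,
Theorem 3.2 in the arXiv version, identifies the limit law of two such
statistics under the hypothesis. This theorem is our subject. Their results on
minimax rates, price jumps and changes of the Hurst parameter are not revisited.

The original proof first passes to Brownian increments in four approximation
steps, using It\^o expansions and high moments of each remainder. It then
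invokes the strong approximation of \citet{kmt}, and concludes with two Gaussian
limit theorems, Lemmas 1 and 2 of \citet{wuzhao}. The extension to noisy data by
\citet{bm} follows the same route, and we know of no proof that avoids it. Three
observations allow us to do so.
\begin{description}
\item[(i)] The square root of a realized volatility is a Euclidean norm. One
application of the triangle inequality therefore removes drift and volatility
from all windows at once.
\item[(ii)] The remaining ratios of chi-square variables have a finite range of
dependence. If this is used \emph{before} the Gaussian approximation, only five
blocks have to be coupled with a Brownian motion. On so short a stretch the
natural time change is accurate enough.
\item[(iii)] Over one block, the maximum of the approximating Gaussian process
is distributed exactly as a linear combination of independent $\chi_3$ and
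normal variables. Its tail yields the constant $\log(3)$ in the theorem. The
tail is also almost additive in the length of the interval, which shows that
exceedances in adjacent blocks do not cluster.
\end{description}

The individual devices are classical. Comparing $X$ with $W$ is the strategy of
\citet{bjv}, and the normalizing constants are those of \citet{wuzhao}. The
coupling in (ii) is a form of Skorokhod's embedding as used by
\citet{strassen}. The Poisson limit for finitely dependent exceedances is due to
\citet{watson}; see \citet{fang} for Poisson approximation of scan statistics.
Exact passage probabilities for Gaussian processes with linear covariance go
back to \citet{slepian} and \citet{sheppslepian}. The Brownian representation
behind (iii) is known for Slepian's process, see e.g.\ \citet{raket}, and the
$\chi_3$ law is a marginal case of the $2M-X$ theorem of \citet{pitman}. Our
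contribution is to combine these ideas into a short argument. Everything we need
from these papers is proved below.

Section \ref{sec:2} introduces the statistics, states the theorem and lists the
textbook facts we rely on. The complete proof is given in the Appendix.

\section{The limit law of the test for volatility jumps}\label{sec:2}

\subsection{Statistics and asymptotics under the hypothesis}

Write $\Delta_j^nX=X_{j/n}-X_{(j-1)/n}$. For an integer block length $k=k_n$,
put $m=m_n=\lfloor n/k\rfloor$ and
\[
R_i=\frac nk\sum_{j=i+1}^{i+k}(\Delta_j^nX)^2\,,\qquad i=0,\ldots,n-k\,.
\]
The statistics with non-overlapping and overlapping blocks are
\begin{equation}\label{stat}
V_n=\max_{i=k,2k,\ldots,(m-1)k}\Big|\frac{R_{i-k}}{R_i}-1\Big|\,,\qquad
V_n^*=\max_{i=k,k+1,\ldots,n-k}\Big|\frac{R_{i-k}}{R_i}-1\Big|\,.
\end{equation}
The hypothesis is an event $\Omega^c\in\F$ on which the volatility path is
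continuous in the following sense.

\begin{ass}\label{ass}
There are $\aalpha>0$ and a finite random variable $L$ such that, almost surely
on $\Omega^c$ and for all $s,t\in[0,1]$,
\[
|a_t|\le L\,,\qquad |\sigma_t|\ge 1/L\,,\qquad
|\sigma_t-\sigma_s|\le L\,|t-s|^{\aalpha}\,.
\]
\end{ass}

This follows from Assumption 3.1 of \citet{bjv}. There $a$ is locally bounded,
$\sigma^2$ is bounded away from zero, and the H\"older bound holds with a finite
random constant up to each of a sequence of stopping times tending to infinity.
Almost surely one of these times exceeds $1$. We keep their condition on the
block length: for some $\epsilon>0$,
\begin{equation}\label{assk}
k_n^{-1}n^{\epsilon}+\sqrt{k_n}\,(k_n/n)^{\aalpha}\sqrt{\log(n)}\to0\,.
\end{equation}

\begin{theo}[\citealp{bjv}]\label{thm}
Let Assumption \ref{ass} and \eqref{assk} be satisfied, and let
$\gamma_m=[4\log(m)-2\log\log(m)]^{1/2}$. Then, on $\Omega^c$,
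\begin{gather}
\sqrt{\log(m_n)}\,\big(\sqrt{k_n/2}\;V_n-\gamma_{m_n}\big)\weak V\,,\label{lt1}\\
\sqrt{\log(m_n)}\sqrt{k_n/2}\;V_n^*-2\log(m_n)-\tfrac12\log\log(m_n)-\log(3)
\weak V\,,\label{lt2}
\end{gather}
where $\P(V\le x)=\exp(-\pi^{-1/2}e^{-x})$. More precisely, both convergences
hold under $\P(\,\cdot\,|F)$ for every event $F\subseteq\Omega^c$ with
$\P(F)>0$.
\end{theo}

\begin{rem}
The last sentence gives the meaning of weak convergence ``on $\Omega^c$''. It is
mixing convergence in the sense of \citet{renyi}. Since $\Omega^c$ may depend on
$W$, conditioning on it requires an argument, which is supplied by Proposition
\ref{prop4}. A reader content with \eqref{lt1} and \eqref{lt2} for
$\P(\Omega^c)=1$ may skip that proposition.\qed
\end{rem}

\subsection{Standard facts on Brownian motion}\label{sec:2.2}

Let $\varphi$ and $\Pb$ be the standard normal density and tail function, and
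let $\beta$ be a standard Brownian motion. Besides It\^o's formula we use the
following facts from Chapters III--V of \citet{ry}.
\begin{description}
\item[Reflection principle.] The pair $(\max_{[0,1]}\beta,\beta_1)$ has density
$2(2y-z)\varphi(2y-z)$ on $\{y\ge z\vee0\}$, and
$\P(\max_{[0,h]}|\beta|>y)\le4\Pb(y/\sqrt h)$ for $h,y>0$.
\item[Exponential inequality.] A continuous local martingale $M$ with $M_0=0$
satisfies $\P(|M_t|\ge y,\,\langle M\rangle_t\le z)\le2e^{-y^2/(2z)}$ for
$y,z>0$.
\item[Time change (Dambis, Dubins--Schwarz).] If also
$\langle M\rangle_\infty=\infty$ almost surely, then
$M_t=B_{\langle M\rangle_t}$ for a standard Brownian motion $B$.
\item[Totality.] The variables
$\mathcal E_f=\exp(\int_0^1f\,dW-\frac12\int_0^1f^2\,dt)$, with $f$ a
deterministic step function, span a dense subspace of
$L^2(\sigma(W_t,t\le1))$.
\end{description}

\appendix
\section{Proof of Theorem \ref{thm}}

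We state four propositions, deduce the theorem from them, and then prove them in
turn. Throughout, $n$ is large. By \eqref{assk} we have
$n^\epsilon\le k\le n^{2\aalpha/(2\aalpha+1)}$, so that $m\to\infty$ and
\begin{equation}\label{delta}
\delta_n:=(k/n)^{\aalpha}+n^{-1/2}=o\big((k\log(n))^{-1/2}\big)\,.
\end{equation}
Call an event \emph{negligible} if its probability is $O(n^{-p})$ for every $p$,
or equivalently $O(k^{-p})$ for every $p$. A centered random walk $(S_j)$ whose
i.i.d.\ steps have a fixed law with all moments satisfies
$\E[S_j^{2p}]\le C_pj^p$. By Markov's inequality and a union bound,
\begin{equation}\label{walk}
\P\Big(\max_{j\le5k}|S_j|>k^{2/3}\Big)=O(k^{-p})\quad\text{for every }p\,.
\end{equation}
We may take $W$ to be defined on $[0,\infty)$. The variables
$\xi_j=\sqrt n\,\Delta_j^nW$, $j\ge1$, are i.i.d.\ standard normal. Define
\[
Q_i=\frac1k\sum_{j=i+1}^{i+k}\xi_j^2\quad(i\ge0)\,,\qquad
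U_i=\frac{\sqrt k}{2}\Big(\frac{Q_{i-k}}{Q_i}-1\Big)\quad(i\ge k)\,.
\]
By \eqref{walk} and a union bound over $i$, outside a negligible event
\begin{equation}\label{Q}
\max_{0\le i\le n}|Q_i-1|\le k^{-1/3}\le\tfrac12\,.
\end{equation}
The first proposition removes drift and volatility.

\begin{prop}\label{prop1}
On $\Omega^c$,
\[
\sqrt{k\log(n)}\max_{k\le i\le n-k}
\Big|\frac{R_{i-k}}{R_i}-\frac{Q_{i-k}}{Q_i}\Big|\pn0\,.
\]
\end{prop}

The second is a Gaussian approximation that involves only
$\xi_1,\ldots,\xi_{5k}$. For a standard Brownian motion $B$ put
\[
Y_t=(2B_t-B_{t-1}-B_{t+1})/\sqrt2\,,\qquad t\ge1\,.
\]

\begin{prop}\label{prop2}
For each $n$ one can choose $B$ such that, outside a negligible event,
\[
\sup_{1\le t\le4}|U_{\lfloor kt\rfloor}-Y_t|\le\eta_n:=5k^{-1/8}\,.
\]
\end{prop}

The third gives the tails of $Y$. To treat both statistics together, set
\begin{align*}
&\text{Case 1 (for $V_n$):} & J_l&=\{l\}\,, & \Psi(v)&=2\varphi(v)/v\,,\\
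&\text{Case 2 (for $V_n^*$):} & J_l&=[l,l+1]\,, & \Psi(v)&=3v\varphi(v)\,,
\end{align*}
and let $G_l(v)=\{\max_{t\in J_l}|Y_t|>v\}$.

\begin{prop}\label{prop3}
In both cases, as $v\to\infty$,
\[
\P(G_1(v))\sim\Psi(v)\,,\qquad
\P\big(G_1(v)\cap(G_2(v)\cup G_3(v))\big)=o(\Psi(v))\,.
\]
\end{prop}

The last one permits conditioning on the hypothesis.

\begin{prop}\label{prop4}
Let $\mathcal G_n=\sigma(\xi_1^2,\ldots,\xi_n^2)$. Then
$\P(F|\mathcal G_n)\to\P(F)$ in $L^2$ for every $F\in\F$.
\end{prop}

\medskip\noindent{\bf Proof of Theorem \ref{thm}.}
Fix $x\in\mathbb R$, let $\lambda=\pi^{-1/2}e^{-x}$, and define in Cases 1 and 2,
respectively,
\[
v_n=\frac{\gamma_m+x/\sqrt{\log(m)}}{\sqrt2}\,,\qquad
v_n=\frac{2\log(m)+\frac12\log\log(m)+\log(3)+x}{\sqrt{2\log(m)}}\,.
\]
Let $H_n\in\mathcal G_n$ be the event that $|U_i|\le v_n$ for all $i$ in the
corresponding index set in \eqref{stat}. This is exactly the event that the left
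side of \eqref{lt1} or \eqref{lt2}, computed with $Q$ in place of $R$, is at most
$x$. We show that
\begin{equation}\label{goal}
\P(H_n)\to e^{-\lambda}\,.
\end{equation}
Proposition \ref{prop4} then gives $\P(H_n|F)\to e^{-\lambda}$, and the theorem
follows from Proposition \ref{prop1} and Slutsky's lemma.

In both cases $v_n\sim\sqrt{2\log(m)}$, and $v_n^2/2$ equals, up to $o(1)$,
\[
\log(m)-\tfrac12\log\log(m)+x\qquad\text{and}\qquad
\log(m)+\tfrac12\log\log(m)+\log(3)+x\,,
\]
respectively. Hence $m\Psi(v_n)\to\lambda$. Since $v_n\eta_n\to0$, also
$m\Psi(v_n\pm\eta_n)\to\lambda$. Consider the events
\[
A_l=\big\{|U_{\lfloor kt\rfloor}|>v_n\text{ for some }t\in J_l\big\}\,,
\qquad l\ge1\,.
\]
By Proposition \ref{prop2}, outside a negligible event we have
$G_l(v_n+\eta_n)\subseteq A_l\subseteq G_l(v_n-\eta_n)$ for $l=1,2,3$. Thus
Proposition \ref{prop3} shows that $p_n=\P(A_1)$ and
$r_n=\P(A_1\cap(A_2\cup A_3))$ satisfy
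\begin{equation}\label{pr}
mp_n\to\lambda\,,\qquad mr_n\to0\,.
\end{equation}

The sequence $(A_l)$ is stationary, and $A_l$ depends only on the $\xi_j$ with
$(l-1)k<j\le(l+2)k$. So $A_l$ is independent of $(A_1,\ldots,A_{l-3})$. Let
$q_l$ be the probability that none of $A_1,\ldots,A_l$ occurs, with $q_l=1$ for
$l\le0$. Then $q_{l-1}-q_l$ is the probability that $A_l$ occurs and no earlier
event does. Dropping the restrictions on $A_{l-1}$ and $A_{l-2}$ changes this
probability by at most $2r_n$ and turns it into $p_nq_{l-3}$. As
$0\le q_{l-3}-q_{l-1}\le2p_n$, we get
\[
|q_l-(1-p_n)q_{l-1}|\le2(r_n+p_n^2)\,,\qquad\text{hence}\qquad
|q_l-(1-p_n)^l|\le2l\,(r_n+p_n^2)\,.
\]
By \eqref{pr}, both $q_{m-1}$ and $q_{m-2}$ tend to $e^{-\lambda}$. In Case 1,
$\P(H_n)=q_{m-1}$. In Case 2, $q_{m-1}\le\P(H_n)\le q_{m-2}$, because
$(m-1)k\le n-k<mk$. This proves \eqref{goal}.\qed

\bigskip\noindent{\bf Proof of Proposition \ref{prop1}.}
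It suffices to argue on $E_K=\Omega^c\cap\{L\le K\}$ for a fixed $K$, as these
events increase to $\Omega^c$. The martingale increment
\[
N_j=\sqrt n\int_{(j-1)/n}^{j/n}(\sigma_s-\sigma_{(j-1)/n})\,dW_s
\]
has quadratic variation at most $K^2n^{-2\aalpha}$ on $E_K$. The exponential
inequality gives
\[
\P\Big(E_K\cap\Big\{\max_{j\le n}|N_j|>K(k/n)^{\aalpha}\Big\}\Big)
\le2n\exp(-k^{2\aalpha}/2)\to0\,.
\]
Discard this event and the one on which \eqref{Q} fails. On the rest of $E_K$,
for $k\le i\le n-k$ and $i-k<j\le i+k$,
\[
\big|\sqrt n\,\Delta_j^nX-\sigma_{i/n}\xi_j\big|
=\Big|(\sigma_{(j-1)/n}-\sigma_{i/n})\xi_j+N_j
+\sqrt n\int_{(j-1)/n}^{j/n}a_s\,ds\Big|
\le K\delta_n(|\xi_j|+1)\,.
\]
For $l\in\{i-k,i\}$, the triangle inequality in $\mathbb R^k$ now yields
\[
\big|\sqrt{R_l}-|\sigma_{i/n}|\sqrt{Q_l}\,\big|\le K\delta_n\big(\sqrt{Q_l}+1\big)\,.
\]
Since $|\sigma_{i/n}|\ge1/K$ and $1/2\le Q_l\le3/2$, this means that
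$R_l=\sigma_{i/n}^2Q_l\,(1+O(\delta_n))$, with a constant depending only on $K$.
The factor $\sigma_{i/n}^2$ is the same for both values of $l$ and cancels in the
ratio. Thus $R_{i-k}/R_i=Q_{i-k}/Q_i+O(\delta_n)$ uniformly in $i$, and
\eqref{delta} completes the proof.\qed

\bigskip\noindent{\bf Proof of Proposition \ref{prop2}.}
With the Brownian motion $w_t=\sqrt n\,W_{t/n}$, put
\[
M_t=\sqrt2\int_0^t(w_s-w_{\lfloor s\rfloor})\,dw_s\,,\qquad
\tau_t=\langle M\rangle_t=2\int_0^t(w_s-w_{\lfloor s\rfloor})^2\,ds\,.
\]
By It\^o's formula, $M_j-M_{j-1}=(\xi_j^2-1)/\sqrt2$. The increments
$\tau_j-\tau_{j-1}$ are i.i.d.\ with mean one and all moments finite, and their
law does not depend on $n$. In particular $\tau_\infty=\infty$, so
$k^{-1/2}M_t=B_{\tau_t/k}$ for a standard Brownian motion $B$.

Outside a negligible event we have \eqref{Q} and
\[
\max_{j\le5k}|\tau_j-j|\le k^{2/3}\,,\qquad
|B_s-B_u|\le k^{-1/8}\quad\text{for all }s,u\in[0,6],\ |s-u|\le2k^{-1/3}\,.
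\]
The first bound is \eqref{walk}. For the second, cover $[0,6]$ by $O(k^{1/3})$
intervals of length $4k^{-1/3}$ such that each pair $s,u$ lies in one of them.
By reflection, $B$ oscillates by more than $k^{-1/8}$ on a given interval with
probability at most $4\Pb(k^{1/24}/4)$.

For $u\in[0,5]$ the first bound gives
$|\tau_{\lfloor ku\rfloor}/k-u|\le2k^{-1/3}$, and then the second gives
\[
\big|k^{-1/2}M_{\lfloor ku\rfloor}-B_u\big|\le k^{-1/8}\,.
\]
Take $t\in[1,4]$ and $i=\lfloor kt\rfloor$, and apply this at $u=t-1,t,t+1$. It
follows that
\[
U_iQ_i=\frac{\sqrt k}{2}(Q_{i-k}-Q_i)=\frac{2M_i-M_{i-k}-M_{i+k}}{\sqrt{2k}}
\]
lies within $3k^{-1/8}$ of $Y_t$. Finally, \eqref{Q} gives $|U_iQ_i|\le k^{1/6}$
and $|1/Q_i-1|\le2k^{-1/3}$, so that $|U_i-U_iQ_i|\le2k^{-1/6}$.\qed

\bigskip\noindent{\bf Proof of Proposition \ref{prop3}.}
The process $Y$ is centered, stationary and Gaussian, with covariance
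\[
\rho(u)=\E[Y_tY_{t+u}]=
\begin{cases}1-\frac32u\,,&0\le u\le1\,,\\[2pt]
-(1-\frac12u)_+\,,&u\ge1\,.\end{cases}
\]
In particular, on any interval of length at most one its increments are those of
$\sqrt3$ times a standard Brownian motion.

\smallskip
{\bf Step 1} (distant or opposite exceedances).
Let $D(v)$ be the event that $|Y_s|>v$ and $|Y_t|>v$ for some $s,t\in[1,4]$ with
$Y_sY_t<0$ or $|s-t|\ge1/2$. We claim that
\begin{equation}\label{D}
\P(D(v))=O(e^{-0.54v^2})=o\big(\varphi(v)/v\big)\,.
\end{equation}
On $D(v)$, either $|Y_s-Y_t|>2v$ for some $s,t$, or $|Y_s+Y_t|>2v$ for some
$s,t$ with $|s-t|\ge1/2$. All these differences and sums have variance at most
$3$, because $\rho\ge-1/2$ everywhere and $\rho(u)\le1/4$ for $u\ge1/2$. Round
$s$ and $t$ down to multiples of $1/600$, which preserves $|s-t|\ge1/2$. By
reflection, outside an event of probability $O(\Pb(\sqrt2\,v))$, rounding changes
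no value of $Y$ on $[1,4]$ by more than $v/10$. Then one of a fixed number of
centered normal variables with variance at most $3$ exceeds $1.8v$ in modulus.
As $1.8^2/6=0.54$, this proves \eqref{D}.

Case 1 follows at once, since there $\P(G_1(v))=2\Pb(v)\sim\Psi(v)$ and
$G_1(v)\cap(G_2(v)\cup G_3(v))\subseteq D(v)$.

\smallskip
{\bf Step 2} (the maximum over one block).
For $0<h\le1$ and $v>0$, let $P_h(v)=\P(\max_{[1,1+h]}Y>v)$. We show that
\begin{equation}\label{key}
0\le P_h(v)-\tfrac32\,h\,v\varphi(v)\le2\Pb(v)\,.
\end{equation}
Put $c=\sqrt{3h/4}$ and $b=\sqrt{1-c^2}$, and let $Z$ be standard normal and
independent of the Brownian motion $\beta$. On $[0,h]$ the process
$\beta_t-\beta_h/2$ has covariance $h/4-|t-s|/2$. Comparing covariances gives
\[
(Y_{1+t})_{0\le t\le h}\stackrel{d}{=}
\big(\sqrt3\,(\beta_t-\beta_h/2)+bZ\big)_{0\le t\le h}\,.
\]
By Brownian scaling,
\[
\max_{[1,1+h]}Y\stackrel{d}{=}c\Lambda+bZ\,,\qquad
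\Lambda=2\max_{[0,1]}\beta-\beta_1\,.
\]
By the reflection principle, $(\max_{[0,1]}\beta,\Lambda)$ has density
$2r\varphi(r)$ at the points $(y,r)$ with $0\le y\le r$. So $\Lambda$ has the
$\chi_3$ density $2r^2\varphi(r)$, $r>0$. With a standard normal $Z'$ independent
of $Z$, we can therefore write
\[
P_h(v)=2\,\E\big[Z'^2;\,Z'>0,\ \zeta>v\big]\,,\qquad\zeta=cZ'+bZ\,.
\]
The variables $\zeta$ and $\zeta'=bZ'-cZ$ are independent standard normal, and
$Z'=c\zeta+b\zeta'$. Without the restriction $Z'>0$ we thus obtain
\[
\E\big[Z'^2;\,\zeta>v\big]=c^2\big(v\varphi(v)+\Pb(v)\big)+b^2\Pb(v)
=c^2v\varphi(v)+\Pb(v)\,.
\]
On $\{Z'\le0,\ \zeta>v\}$ we have $b\zeta'\le Z'\le0$. This event therefore
contributes between $0$ and $\E[\zeta'^2;\,\zeta>v]=\Pb(v)$ to the last
expectation. As $2c^2=3h/2$, this proves \eqref{key}.

\smallskip
{\bf Step 3} (Case 2).
By symmetry, $|\P(G_1(v))-2P_1(v)|\le\P(D(v))$. So \eqref{D} and \eqref{key} give
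$\P(G_1(v))\sim3v\varphi(v)$.

Suppose that $G_1(v)$ and $G_2(v)\cup G_3(v)$ occur but $D(v)$ does not. Then
there are exceedances of the same sign at points $s\le2\le t$ with $t-s<1/2$.
Thus $Y$ or $-Y$ exceeds $v$ both on $[3/2,2]$ and on $[2,5/2]$. By stationarity,
inclusion--exclusion and \eqref{key}, for each sign this has probability
\[
2P_{1/2}(v)-P_1(v)\le4\Pb(v)\,.
\]
Hence $\P(G_1(v)\cap(G_2(v)\cup G_3(v)))\le\P(D(v))+8\Pb(v)=o(v\varphi(v))$.\qed

\bigskip\noindent{\bf Proof of Proposition \ref{prop4}.}
Let $f$ be a step function and
$\mu_j=\sqrt n\int_{(j-1)/n}^{j/n}f\,dt=O(n^{-1/2})$. Then
$\E[\mathcal E_f|\xi_1,\ldots,\xi_n]=\prod_{j\le n}e^{\mu_j\xi_j-\mu_j^2/2}$.
Averaging over the signs of the $\xi_j$ gives
\[
\E[\mathcal E_f|\mathcal G_n]=\prod_{j\le n}e^{-\mu_j^2/2}\cosh(\mu_j\xi_j)\,.
\]
This variable has mean one and second moment
$\prod_{j\le n}\cosh(\mu_j^2)\le\exp(\sum_{j\le n}\mu_j^4/2)\to1$. Therefore
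$\E[S|\mathcal G_n]\to\E[S]$ in $L^2$ for $S=\mathcal E_f$. Conditional
expectations are contractions, so by totality the same holds for every
$S\in L^2(\sigma(W_t,t\le1))$. The choice $S=\P(F|\,W_t,t\le1)$ proves the
claim.\qed

\end{document}
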